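\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\bPhi}{\overline{\Phi}}

\begin{document}

\title[Sharp uniform bounds for pandemic-type failures]{Sharp Uniform Bounds for Pandemic-type Failures in Brownian Risk Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

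{\bf Abstract:} Let $\psi_k$ be the probability that at least $k$ of the $d$ components of a Brownian risk model are ruined at the same time, and let $\Psi_k$ be the sum of the simultaneous ruin probabilities of all groups of $k$ components. D\c{e}bicki, Hashorva and Kriukov proved that $\psi_k\sim\Psi_k$ in a fixed non-singular model, as the capitals grow along a ray. We replace this limit by an explicit inequality, valid for all capitals, premiums, time horizons and dimensions. If the capitals or the premiums are non-negative, it reads $0\le 1-\psi_k/\Psi_k\le 6d\,\psi_k^{\eta/100}$, where $\eta$ depends only on $k$ and the correlations. For non-negative correlations the exponent is optimal up to the numerical factor, and for fixed premiums and a finite horizon we find the best exponent exactly. For parameters of mixed sign we find the sharp range of uniformity. Finally, assuming only that every group of $k$ components can be ruined, we characterise the singular covariance matrices for which the approximation holds.

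{\bf Key Words:} Brownian risk model; multiple simultaneous failures; Bonferroni bound; Brascamp--Lieb inequality; hypercontractivity; factor model.

{\bf AMS Classification:} Primary 60G15; secondary 60G70, 60E15

\section{Introduction}

A pandemic-type event puts many lines of business into deficit at once. We study such events for the surplus process
$$\vk R(t)=\vk u+\vk ct-\vk W(t),\qquad \vk W(t)=\Gamma\vk B(t),\quad t\ge0 .$$
Here $\vk u,\vk c\in\R^d$ are the initial capitals and the premium rates, $\vk B$ is a standard Brownian motion in $\R^m$, and $\Gamma$ is a $d\times m$ matrix with non-zero rows $\vk v_1,\dots,\vk v_d$. Rescaling the components, we take $|\vk v_i|=1$, so that $\Sigma=\Gamma\Gamma^\top$ is a correlation matrix. Inequalities between vectors hold in each coordinate, and an index set used as a subscript selects a subvector or a submatrix. We write $\bPhi$ for the standard normal tail.

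Put $\vk X=-\vk R$. Fix $1\le k<d$ and a time interval $\TT=(S,T)$ with $0\le S<T\le\infty$. A group $\II\subset\{1,\dots,d\}$ is \emph{ruined} at time $t$ if $\vk X_\II(t)>\vk 0$. Define
$$A_\II=\{\exists t\in\TT:\vk X_\II(t)>\vk0\},\quad \psi_\II=\pk{A_\II},\quad
\psi_k=\mathbb P\Big\{\bigcup_{|\II|=k}A_\II\Big\},\quad \Psi_k=\sum_{|\II|=k}\psi_\II .$$
By continuity, adding the finite endpoints to $\TT$ changes nothing. Clearly $\psi_k\le\Psi_k$.

The main theorem of D\c{e}bicki, Hashorva and Kriukov \cite[Thm 2.1]{DHK} states that
\begin{equation}\label{old}
\psi_k\sim\Psi_k\qquad\text{for }\vk u=\vk au,\quad u\to\infty .
\end{equation}
It assumes that $\Sigma$ is non-singular, that $d,k,\Sigma,\vk a,\vk c,S,T$ are fixed, and that $\vk a$ has at most $k-1$ non-positive components. For $T=\infty$ the last condition is also imposed on $\vk c$ and on every $\vk a+\vk ct$, $t\ge0$. (In \cite{DHK} the right side is written with $S=0$, which is asymptotically the same.) For $T<\infty$ the proof gives a relative error $o(e^{-\nu u^2})$, with an unspecified $\nu>0$ that depends on the parameters.

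Relation \eqref{old} reduces the problem to the simultaneous ruin of a single group, whose asymptotics is given in \cite{DHJR,DHM,DHK}; see \cite{BDK,DJN} for other Gaussian processes. For $\psi_k$ itself, bounds that are uniform in the capital appear in \cite[Thm 1.1]{DHK} and, for general trends, in \cite{Kri}. They follow an idea of \cite{KW}, need $T<\infty$, and determine $\psi_k$ up to a constant factor. Exceedances by at least $k$ coordinates of a single vector with Gaussian copula are studied in \cite{DF}.

We ask how accurate \eqref{old} is, whether it holds whenever $\psi_k$ is small, and for which $\Gamma$ it is true. The answers to the first two questions involve one number. Assume that
\begin{equation}\tag{N}\label{N}
\text{any $k+1$ rows of $\Gamma$ are linearly independent.}
\end{equation}
For $|\KK|=k+1$ and $i\in\KK$, let $\sigma_i^2=1/((\Sigma_{\KK\KK})^{-1})_{ii}$ be the conditional variance of $W_i(1)$ given $\vk W_{\KK\setminus\{i\}}(1)$. Set
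\begin{equation}\label{eta}
Q_\KK=\min\Big\{\sum_{i\in\KK}q_i:\ \Sigma_{\KK\KK}\preceq\operatorname{diag}(q_i\sigma_i^2)\Big\},\qquad \eta=\min_{|\KK|=k+1}\frac1{Q_\KK},
\end{equation}
where $\preceq$ is the order of quadratic forms. Admissible weights satisfy $q_i\ge\sigma_i^{-2}\ge1$, so $\eta\le1/(k+1)$ and $\eta\le\sigma_i^2$. Moreover,
\begin{equation}\label{Q}
\sum_{i,j\in\KK}\frac{\Sigma_{ij}}{\sigma_i\sigma_j}\le Q_\KK\le\sum_{i,j\in\KK}\frac{|\Sigma_{ij}|}{\sigma_i\sigma_j}.
\end{equation}
The lower bound follows by testing on the vector $(1/\sigma_i)_{i\in\KK}$. The upper bound follows by taking $q_i=\sum_j|\Sigma_{ij}|/(\sigma_i\sigma_j)$ and using $2|xy|\le x^2+y^2$. For non-negative correlations \eqref{Q} is thus a closed formula.

Our first result measures the cost of ruining one more component.

\begin{theo}\label{BL}
Under \eqref{N}, for all $\vk u,\vk c,S,T$ and every $\KK$ with $k+1$ elements,
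$$\psi_\KK\le\max_{i\in\KK}\psi_{\KK\setminus\{i\}}^{1/(1-\eta)}.$$
In particular, $\Psi_{k+1}\le d\,\psi_k^{\eta}\,\Psi_k$.
\end{theo}

We deduce this from the Gaussian form of the Brascamp--Lieb inequality \cite{BrL,CDP}. For independent components it is a case of Finner's inequality \cite{Fin}.

Section 2 contains the main results and Section 3 gives examples. The theorems are proved in Section 4, and three auxiliary lemmas in Section 5.

\section{Main Results}

Let $N$ be the number of groups $\II$ of size $k$ for which $A_\II$ occurs. The error in \eqref{old} is
$$\Delta=\Psi_k-\psi_k=\E{(N-1)^+}\ge\psi_{k+1}.$$
Two groups can be ruined at distant times or at nearby times. Hypercontractivity shows that the first scenario is unlikely. In the second, a small shift of the path ruins $k+1$ components at once, and Theorem \ref{BL} applies. No asymptotic formula for $\psi_\II$ is used, which is why the outcome is uniform. With $x^-=\max(-x,0)$, set
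$$\ell=\ln(1/\psi_k),\qquad \kappa=\max_{i\le d}u_i^-\cdot\max_{i\le d}c_i^- .$$

\begin{theo}\label{main}
Assume \eqref{N}. For all $\vk u,\vk c\in\R^d$ and $0\le S<T\le\infty$ such that $\psi_k<1$,
\begin{equation}\label{new}
0\le1-\frac{\psi_k}{\Psi_k}\le6d\,\exp\Big(-\frac{\eta}{100}\,\frac{\ell^{3/2}}{\sqrt{\ell+\kappa}}\Big).
\end{equation}
In particular, if $\vk u\ge\vk0$ or $\vk c\ge\vk0$, then
\begin{equation}\label{new0}
\big(1-6d\,\psi_k^{\eta/100}\big)\Psi_k\le\psi_k\le\Psi_k .
\end{equation}
The bounds \eqref{new0} remain true if $\vk u+\vk ct$ is replaced by any continuous function with non-decreasing components.
\end{theo}

So for fixed $\Gamma$ we have $\psi_k\sim\Psi_k$ whenever $\psi_k\to0$ and $\kappa=o(\ell^3)$, however the parameters vary. The next theorem shows in what sense the roles of $\eta$ and $\kappa$ are sharp.

\begin{theo}\label{sharp}
i) Assume \eqref{N}, let all entries of $\Sigma$ be non-negative, and let $T<\infty$. There is $C=C(d,\vk c,T)$ such that for all $\vk u\in\R^d$ and $S\in[0,T)$,
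\begin{equation}\label{two}
\psi_{k+1}\le\Psi_k-\psi_k\le C\psi_{k+1}\le C^2\psi_k^{1/(1-\eta)}.
\end{equation}
Moreover, there is $\vk a>\vk0$ such that $\Psi_k-\psi_k=\psi_k^{1/(1-\eta)+o(1)}$ for $\vk u=\vk au$, $u\to\infty$.

ii) Let $2\le k<d$, $S=0$, $T=1$, and let $\Gamma$ be arbitrary. For all large $\beta$ and all $L\ge20\beta$ there are $\vk u,\vk c$ with
$$\tfrac12\bPhi(\beta)\le\psi_k\le3\bPhi(\beta),\qquad \tfrac12L^2\le\kappa\le L^2,\qquad 1-\frac{\psi_k}{\Psi_k}\ge\frac1{10}e^{-10\beta^3/L}.$$
\end{theo}

By i), when the correlations are non-negative the exponent $\eta/100$ in \eqref{new0} cannot be raised above $\eta/(1-\eta)\le2\eta$. In ii) we have $\ell\sim\beta^2/2$. Hence for $k\ge2$ the quantity $\ell^{3/2}/\sqrt{\ell+\kappa}$ in \eqref{new} has the right order, and $\kappa=o(\ell^3)$ cannot be relaxed to $\kappa=O(\ell^3)$. In particular, $\psi_k\to0$ alone does not imply $\psi_k\sim\Psi_k$.

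We now drop \eqref{N} and assume only that
\begin{equation}\tag{P}\label{P}
\text{no non-trivial combination of $k$ rows of $\Gamma$ with non-negative coefficients vanishes.}
\end{equation}
By Gordan's theorem of the alternative, \eqref{P} means that for each $\II$ of size $k$ there is $\vk w_\II\in\R^m$ with $\ip{\vk v_i,\vk w_\II}\ge1$ for all $i\in\II$. Equivalently, every group of size $k$ has $\psi_\II>0$ for all $\vk u,\vk c$. This is automatic for non-negative correlations.

\begin{theo}\label{sing}
Under \eqref{P} the following are equivalent.
\begin{itemize}
\item[(a)] For every non-empty $Z\subset\{1,\dots,d\}$ with $|Z|\le k+1$ there is $\vk w\in\R^m$ such that exactly one of the numbers $\ip{\vk v_i,\vk w}$, $i\in Z$, is positive and at most one is negative.
\item[(b)] $\psi_k\sim\Psi_k$ along every sequence of parameters $(\vk u,\vk c,S,T)$, $T\le\infty$, for which $\psi_k\to0$ and $\kappa=O(\ell)$.
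\item[(c)] Relation \eqref{old} holds for $\vk c=\vk0$, $S=0$, $T=1$ and every $\vk a$ with at most $k-1$ non-positive components.
\end{itemize}
\end{theo}

\begin{remark}\label{rem}
i) The assumptions of \cite{DHK} on $\vk a$ and $\vk c$ imply $\ell\to\infty$ and $\kappa=O(\ell)$. Indeed, $\kappa=O(u)$. If $T<\infty$, every group of size $k$ contains an $i$ with $a_i>0$, so $\ell$ is at least of order $u^2$. If $T=\infty$, compactness of $[0,\infty]$ gives $\delta>0$ with $\max_{i\in\II}(a_i+c_is)\ge\delta(1+s)$ for all $s\ge0$ and $|\II|=k$. Ruin at time $t$ then forces $W_i(t)>\delta(u+t)$ for some $i$, so $\psi_k\le de^{-2\delta^2u}$. Thus Theorem \ref{main} gives \eqref{old} on both horizons, with a relative error bounded by a power of $\psi_k$. Theorem \ref{sing} extends both cases of \eqref{old} to singular matrices.

ii) We have not optimised the numerical constants. We do not claim that $\eta$ is the best parameter when some correlations are negative, and we do not treat matrices that violate \eqref{P}.
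\end{remark}

\section{Examples}

{\bf Example 1} (Large equi-correlated portfolios): Let $\Sigma_{ij}=\rho\in[0,1)$ for $i\ne j$. Then $\sigma_i^2=(1-\rho)(1+k\rho)/(1+(k-1)\rho)$, and \eqref{Q} gives
$$\eta=\frac{1-\rho}{(k+1)(1+(k-1)\rho)},\qquad\frac1{1-\eta}=\frac{(k+1)(1+(k-1)\rho)}{k(1+k\rho)}.$$
Take $u_i=u>0$, $\vk c\ge\vk0$ and $T=1$. Summing the components of each group, we get $\psi_k\le d^k\exp(-ku^2/(2+2(k-1)\rho))$. So by \eqref{new0}, $\psi_k\sim\Psi_k$ whenever $d,k,\rho,u$ vary in such a way that
$$\frac{(1-\rho)u^2}{(1+k\rho)^2\ln d}\to\infty .$$
For independent components this allows every $k<d$, provided that $\ln d=o(u^2)$.

\smallskip
{\bf Example 2} (The dimension factor): Let $k=1$, $\vk c=\vk0$, $\TT=(0,1)$ and $W_i=(B_0+B_i)/\sqrt2$, so that $\eta=1/4$. For $u_i=1.3\sqrt{\ln d}$ we have $\Psi_1=2d\,\bPhi(u_1)\to\infty$ as $d\to\infty$. Ruin requires that $B_0$ exceeds $0.2\sqrt{\ln d}$ or that some $B_i$, $i\ge1$, exceeds $1.6\sqrt{\ln d}$. Hence $\psi_1\le2d^{-0.02}$. So the factor $6d$ in \eqref{new0} cannot be replaced by $d^{o(1)}$.

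\smallskip
{\bf Example 3} (Factor models): Let $2\le m<d$, let $\Gamma$ have non-negative entries, and let any $m$ of its rows be linearly independent. Then \eqref{P} holds, and \emph{the statements of Theorem \ref{sing} are true if and only if $k\le m$.}

Indeed, sets with $|Z|\le m$ clearly satisfy the requirement in (a). If $|Z|=m+1$, the vectors $(\ip{\vk v_i,\vk w})_{i\in Z}$ fill a hyperplane $\vk\lambda^\perp$ with all $\lambda_i\ne0$. Two of the $\lambda_i$ have the same sign, so the hyperplane contains a vector with one positive entry, one negative entry and zeros elsewhere. If $|Z|=m+2$, then every $\vk w\neq\vk0$ gives at least three non-zero entries, and (a) fails.

For $k=m$, therefore, \eqref{old} holds although any $k+1$ components are linearly dependent.

\section{Proofs}

Events are viewed as sets of paths of $\vk B$. For an absolutely continuous $\vk g$ with $\vk g(0)=\vk0$, put $\|\vk g\|^2=\int_0^\infty|\vk g'(t)|^2dt$. If this is finite, the Cameron--Martin formula gives $\pk{E+\vk g}=\mathbb E\{\ind_E\exp(-\int\vk g'\,d\vk B-\|\vk g\|^2/2)\}$. By the Cauchy--Schwarz and H\"older inequalities,
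\begin{align}
\pk{E}^2&\le e^{\|\vk g\|^2}\,\pk{E+\vk g}\pk{E-\vk g},\label{CS}\\
\pk{E}&\le e^{r\|\vk g\|^2/2}\,\pk{E+\vk g}^{1-1/r},\qquad r>1.\label{Ho}
\end{align}
We use two symmetries, both of which preserve $\kappa$. Brownian scaling replaces $(\vk u,\vk c,\TT)$ by $(\vk u/\sqrt s,\vk c\sqrt s,\TT/s)$. Time inversion $\vk B(t)\mapsto t\vk B(1/t)$ exchanges $\vk u$ and $\vk c$ and replaces $\TT$ by $\{1/t:t\in\TT\}$. For a subinterval $\TT'$ we write $\psi_\II(\TT')$, $\Delta(\TT')$, and so on, for the quantities defined with $\TT'$ in place of $\TT$.

\subsection{Proof of Theorem \ref{BL}}
We use the following form of the Brascamp--Lieb inequality, see \cite[Thm 1(i)]{CDP}. Let $\xi$ be a standard Gaussian vector, and let $P_i$ be orthogonal projections with $\sum\alpha_iP_i\preceq\mathrm{Id}$, where $\alpha_i>0$. If each event $E_i$ is determined by $P_i\xi$, then $\pk{\bigcap E_i}\le\prod\pk{E_i}^{\alpha_i}$.

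Let $V$ be the span of $\vk v_i$, $i\in\KK$. Let $\vk\nu_i\in V$ be the unit vector with
\begin{equation}\label{nu}
\ip{\vk\nu_i,\vk v_i}=\sigma_i,\qquad\ip{\vk\nu_i,\vk v_j}=0,\quad j\in\KK\setminus\{i\}.
\end{equation}
Take optimal weights $q_i$ in \eqref{eta} and write $Q=Q_\KK$. For $\vk x=\sum_{i\in\KK}\lambda_i\vk v_i$,
$$|\vk x|^2=\vk\lambda^\top\Sigma_{\KK\KK}\vk\lambda\le\sum_iq_i\sigma_i^2\lambda_i^2=\sum_iq_i\ip{\vk\nu_i,\vk x}^2 .$$
Hence the projections $P_i=\mathrm{Id}-\vk\nu_i\vk\nu_i^\top$ of $V$ satisfy $\sum_iq_iP_i\preceq(Q-1)\mathrm{Id}$.

First replace $\TT$ by a set of $n$ of its points. The normalised increments of the projection of $\vk B$ on $V$ form a standard Gaussian vector in $V^n$. The event $A_{\KK\setminus\{i\}}$ is determined by its image under $P_i\oplus\dots\oplus P_i$. Since $A_\KK\subset\bigcap_iA_{\KK\setminus\{i\}}$, we get
$$\psi_\KK\le\prod_{i\in\KK}\psi_{\KK\setminus\{i\}}^{q_i/(Q-1)} .$$
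Letting the finite sets increase to a dense subset of $\TT$, we obtain the same inequality for $\TT$. The exponents add up to $Q/(Q-1)\ge1/(1-\eta)$, which proves the first claim. The second follows because $1/(1-\eta)\ge1+\eta$ and each group of size $k$ lies in at most $d$ sets $\KK$. Of the trend $\vk u+\vk ct$, only continuity was used. \qed

\subsection{Proof of Theorem \ref{main}}
We need three lemmas. They hold for every $\Gamma$ and are proved in Section 5.

\begin{lem}\label{block}
Let $s>0$ and let the event $H_n$, $n\in\mathbb Z$, be determined by $\vk B$ on $[4^ns,4^{n+1}s]$. If $\pk{\bigcup H_n}\le1/2$, then $\sum\pk{H_n}\le10\,\pk{\bigcup H_n}$.
\end{lem}

In the next two lemmas $\ell$ may be any positive number.

\begin{lem}\label{far}
Let $5/\ell\le\eps\le1$ and $t_n=e^{n\eps}$, $n\in\mathbb Z$. Let $F_n$ and $G_n$ be events determined by $\vk B$ on $[0,t_n]$ and on $[t_n,\infty)$, respectively. If $\sum\pk{F_n}\le p$ and $\sum\pk{G_n}\le e^{-\ell}\le p$, then
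$$\sum_{n<n'}\pk{F_n\cap G_{n'}}\le4p\,e^{-\eps\ell/5}.$$
\end{lem}

Call $t\in\TT$ a \emph{failure time} if some group of size $k$ is ruined at $t$. Let $\tau$ and $\Lambda$ be the infimum and the supremum of the failure times, and let $\tau_\II=\inf\{t\in\TT:\vk X_\II(t)>\vk0\}$. Here $\inf\emptyset=\infty$ and $\sup\emptyset=0$. For $j\notin\II$ and $h>0$ put
$$\pi_{\II,j}(h)=\pk{\exists t\in\TT:\ \vk X_\II(t)>\vk0,\ X_j(t)>-h\sqrt t}.$$

\begin{lem}\label{red}
Let $\vk X=\vk W-\vk b$ with $\vk b$ continuous. Suppose that $\psi_k\le e^{-\ell}$ and $5/\ell\le\eps\le1/4$. Then
\begin{equation}\label{short}
\pk{\Lambda>e^{2\eps}\tau}\le4e^{-\ell}e^{-\eps\ell/5}.
\end{equation}
Suppose also that, for some $L\ge0$,
\begin{equation}\label{slope}
b_i(t)-b_i(s)\ge-L(t-s)/\sqrt s\qquad\text{for all $i$ and all $s\le t$ in $\TT$}.
\end{equation}
Then for every positive $h\ge6L\eps$ and every $p\ge\max(\Psi_k,e^{-\ell})$,
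\begin{equation}\label{redb}
\Delta\le p\big(4e^{-\eps\ell/5}+de^{-h^2/(24\eps)}\big)+\sum_{|\II|=k}\sum_{j\notin\II}\pi_{\II,j}(h).
\end{equation}
\end{lem}

We return to $\ell=\ln(1/\psi_k)$ and set
$$\eps=\frac\eta{20}\sqrt{\frac{\ell}{\ell+\kappa}},\qquad h=\frac{\eta\sqrt\ell}2,\qquad L=\sqrt{2\kappa},\qquad x=e^{-\eps\ell/5}.$$
We must show that $\Delta\le6dx\Psi_k$, so we may assume $6dx<1$. Then $\psi_k\le x<1/12$ and $5/\ell\le\eps\le1/4$. Also
$$h\ge6L\eps,\qquad h^2/(24\eps)\ge\eta\ell/5,\qquad e^{-\eta\ell}\le x^{100}.$$

\underline{\bf Step 1: the terms $\pi_{\II,j}$.} Let $\TT_n=\TT\cap(4^n,4^{n+1})$, $n\in\mathbb Z$. Let $E_n$ be the event in the definition of $\pi_{\II,j}(h)$, with $\TT_n$ in place of $\TT$. The inequalities defining it are strict, so $\pi_{\II,j}(h)\le\sum_n\pk{E_n}$.

Let $\phi_n$ be the continuous function with $\phi_n(0)=0$ that is linear on $[0,4^n]$, equals $\sqrt t$ on $[4^n,4^{n+1}]$, and is constant afterwards. Then $\int(\phi_n')^2=1+\frac14\ln4<2$. Take $\vk\nu_j$ from \eqref{nu} for $\KK=\II\cup\{j\}$, and put $\vk g=h\phi_n\vk\nu_j/\sigma_j$. Then $\|\vk g\|^2\le2h^2/\eta=\eta\ell/2$.

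Adding $\vk g$ to $\vk B$ leaves $\vk X_\II$ unchanged and raises $X_j(t)$ by $h\sqrt t$ on $\TT_n$. So during $\TT_n$ the group $\KK$ is ruined on $E_n+\vk g$, and the group $\II$ is ruined on $E_n-\vk g$. By \eqref{CS},
$$\pk{E_n}\le e^{\eta\ell/4}\sqrt{\psi_{\II\cup\{j\}}(\TT_n)\,\psi_\II(\TT_n)}.$$
We sum over $\II$ and $j$ by Cauchy--Schwarz, apply Theorem \ref{BL} on $\TT_n$, and then apply Lemma \ref{block} to each group. This gives
\begin{align*}
\sum_{\II,j}\pi_{\II,j}(h)&\le e^{\eta\ell/4}\sum_nd\sqrt{\Psi_{k+1}(\TT_n)\Psi_k(\TT_n)}\\
&\le d^{3/2}e^{-\eta\ell/4}\sum_n\Psi_k(\TT_n)\le10d^{3/2}x^{25}\Psi_k .
\end{align*}
Hence \eqref{redb}, with $p=\Psi_k$, shows that every open interval $\TT'\subset\TT$ on which \eqref{slope} holds satisfies
\begin{equation}\label{half}
\Delta(\TT')\le(4x+dx^{20}+10d^{3/2}x^{25})\Psi_k\le5x\Psi_k .
\end{equation}

\underline{\bf Step 2: conclusion.} If the trend is non-decreasing, in particular if $\vk c\ge\vk0$, we take $\kappa=0$ and $\TT'=\TT$ above, and the proof is complete. The case $\vk u\ge\vk0$ follows by time inversion.

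Otherwise let $t_*=\max_iu_i^-/\max_ic_i^-$, and put
$$\TT'=\TT\cap(0,2t_*),\qquad\TT''=\TT\cap(t_*/2,\infty).$$
Condition \eqref{slope} with $L=\sqrt{2\kappa}$ holds on $\TT'$, and it holds on the image of $\TT''$ after time inversion. So \eqref{half} is valid for both intervals.

Let $H$ be the event that there is a failure time $\le t_*/2$ and another one $\ge2t_*$. Outside $H$, $N$ equals $N(\TT')$ or $N(\TT'')$. On $H$, we use $N\le N(\TT')+N(\TT'')$. In both cases
$$(N-1)^+\le(N(\TT')-1)^++(N(\TT'')-1)^++\ind_H .$$
Inequality \eqref{mix} of the Appendix, with $\rho=\rho_0=1/2$, gives $\pk H\le2\psi_k^{4/3}\le x\Psi_k$. Thus $\Delta\le11x\Psi_k\le6dx\Psi_k$. \qed

\subsection{Proof of Theorem \ref{sharp}}
\underline{\bf Part i).} The first inequality in \eqref{two} is clear, and the last follows from Theorem \ref{BL} if $C\ge2^d$. For the middle one we use the stopping argument of \cite{KW,DHK} twice. For two components a bound of this kind is \cite[Thm 1.1]{DHKy}.

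By Pitt's theorem \cite{Pitt}, increasing events of a Gaussian vector with non-negative covariances are positively correlated. In particular,
$$\pk{\vk W(r)>\vk cr}\ge\gamma:=\prod_{i\le d}\bPhi(|c_i|\sqrt T),\qquad0<r\le T.$$
Let $H_\II=\{\vk X_\II(T)>\vk0\}$. If $\tau_\II$ is finite, then $\tau_\II<T$ and $\vk X_\II(\tau_\II)\ge\vk0$. For two different groups $\II,\JJ$ of size $k$, the strong Markov property at $\tau_\JJ$ gives
$$\gamma\,\pk{\tau_\II\le\tau_\JJ<\infty}\le\pk{\tau_\II<\infty,\ H_\JJ}.$$
Given the past at time $\tau_\II$, both $H_\JJ$ and $\{\vk X(T)>\vk X(\tau_\II)\}$ are increasing events of the Gaussian vector $\vk X(T)-\vk X(\tau_\II)$. The second one implies $H_\II$. Hence
$$\gamma\,\pk{\tau_\II<\infty,\ H_\JJ}\le\pk{H_\II\cap H_\JJ}\le\psi_{k+1}.$$
Summing over ordered pairs of groups, we get $\Delta\le4^d\gamma^{-2}\psi_{k+1}$.

For the last claim choose $\KK$ with $Q:=Q_\KK=1/\eta$, and let $\vk x=\sum_{i\in\KK}\vk v_i/\sigma_i$. By \eqref{Q} and \eqref{nu}, $|\vk x|^2=Q$ and $\ip{\vk\nu_i,\vk x}=1$. Put $a_i=\ip{\vk v_i,\vk x}>0$ for $i\in\KK$, and $a_i=|\vk x|$ otherwise. The event $H_\KK$ occurs when $\vk B(T)-u\vk x$ lies in a suitable fixed ball. So
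$$\Delta\ge\psi_\KK\ge\exp\big(-(Q+o(1))u^2/(2T)\big).$$
For $i\in\KK$ consider
$$\vk y_i=\vk x-\vk\nu_i=\sum_{j\in\KK\setminus\{i\}}\frac{1-\ip{\vk\nu_j,\vk\nu_i}}{\sigma_j}\,\vk v_j .$$
The coefficients are non-negative, and $|\vk y_i|^2=\ip{\vk y_i,\vk x}=Q-1$. Hence $A_{\KK\setminus\{i\}}$ implies $\sup_{t\le T}\ip{\vk y_i,\vk B(t)}\ge(Q-1)u-O(1)$. Every other group of size $k$ contains an index $j$ with $a_j=\sqrt Q$. Therefore $\psi_k\le\exp(-(Q-1+o(1))u^2/(2T))$, and $\Delta\ge\psi_k^{Q/(Q-1)+o(1)}$. This matches \eqref{two}.

\smallskip
\underline{\bf Part ii).} Let $\eps=2\beta/L\le1/10$. Define $\vk b(t)=\vk u+\vk ct$ by
$$b_1=\beta,\qquad b_2(t)=L(t-1+4\eps),\qquad b_3(t)=L(1-2\eps-t),$$
with $b_i=-2\beta$ for $4\le i\le k+1$ and $b_i=2\beta$ for $i>k+1$. Then $\kappa=(1-4\eps)L^2$.

The event $\Omega=\{\max_i\sup_{t\le1}|W_i(t)|<2\beta\}$ satisfies $\pk{\Omega^c}\le2de^{-2\beta^2}$. On $\Omega$, the components $4,\dots,k+1$ are always ruined and those beyond $k+1$ never are. Component 2 is ruined at time $1-5\eps$, but at no time $\ge1-3\eps$. Component 3 is ruined at time 1, but at no time $\le1-3\eps$. So on $\Omega$ every ruined group of size $k$ contains component 1, and $W_1(1)>\beta$ produces such a group. This gives the bounds on $\psi_k$.

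If $W_1>\beta$ at both times $1-5\eps$ and $1$, then $N\ge2$ on $\Omega$. Since $(1-5\eps)^{-1}\le1+10\eps\le2$, the asymptotics of $\bPhi$ gives, for large $\beta$,
$$\Delta\ge\tfrac12\bPhi\big(\beta/\sqrt{1-5\eps}\big)-\pk{\Omega^c}\ge\tfrac13\bPhi(\beta)e^{-5\eps\beta^2}\ge\tfrac19\psi_ke^{-10\beta^3/L}.$$
The claim follows from $1-\psi_k/\Psi_k=\Delta/(\psi_k+\Delta)$. \qed

\subsection{Proof of Theorem \ref{sing}}
Clearly (b) implies (c). We show in three steps that (a) implies (b), and then that (c) implies (a). In Steps 1 and 2 we fix $C_0$ and consider a sequence of parameters with
\begin{equation}\label{loc}
\TT\subset(1/2,2),\qquad\min_ic_i\ge-C_0\sqrt\ell,\qquad\ell\to\infty .
\end{equation}
Put $\phi(t)=\min(2t,1)$. Then $\phi=1$ on $\TT$ and $\int(\phi')^2=2$.

\smallskip
\underline{\bf Step 1: $\psi_\KK=o(\psi_k)$ for $|\KK|=k+1$.} Let $\theta_j=\ell^{-(k+2-j)/(4k+8)}$ for $0\le j\le k+2$. On $A_\KK$, one of the $k+2$ intervals $(\theta_j,\theta_{j+1}]$ contains no coordinate of $\vk X_\KK(\tau_\KK)$. So $A_\KK$ is covered by a bounded number of events
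$$E=\{\tau_\KK<\infty,\ X_i(\tau_\KK)\le\theta\text{ for }i\in Z,\ X_i(\tau_\KK)>\Theta\text{ for }i\in\KK\setminus Z\},$$
where $Z\subset\KK$, $\ell^{-1/4}\le\theta=o(\Theta)$ and $\Theta\le1$. We show that $\pk E=o(\psi_k)$.

If $Z=\emptyset$, then $E+\vk g\subset A_\KK$ whenever $\|\vk g\|\le\Theta/2$. Write $\psi_k=\bPhi(\beta)$, so that $\beta\sim\sqrt{2\ell}$. The Gaussian isoperimetric inequality \cite{Bor} states that adding the ball $\{\|\vk g\|\le r\}$ to an event of probability $\bPhi(y)$ gives probability at least $\bPhi(y-r)$. Hence
$$\pk E\le\bPhi(\beta+\Theta/2)\le e^{-\beta\Theta/2}\psi_k=o(\psi_k).$$

Now let $Z\ne\emptyset$. Take a unit vector $\vk w$ as in (a) and put $\vk z=\Gamma\vk w$, so that $|z_i|\le1$. Let $i_+$ be the index in $Z$ with $z_{i_+}>0$, and let $i_-$ be the index in $Z$ with $z_{i_-}<0$, if there is one. For $|y|\le\Theta/2$ let $E^y=E+y\phi\vk w$. This is the event $E$ for the process $\vk X-y\vk z$, with $\tau_\KK$ replaced by
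$$t_y=\inf\{t\in\TT:\vk X_\KK(t)>y\vk z_\KK\}.$$
By \eqref{CS}, $\pk{E^y}+\pk{E^{-y}}\ge2e^{-y^2}\pk E\ge\pk E$. Let $Y$ be the random set of $y\in[-\Theta/2,\Theta/2]$ for which $E^y$ occurs, and let $|Y|$ be its Lebesgue measure. Integrating over $y$ gives
\begin{equation}\label{Fub}
\Theta\,\pk E\le2\,\E{|Y|}.
\end{equation}

Let $y\in Y$. There are times in $\TT$ arbitrarily close to $t_y$ at which $\vk X_\KK>y\vk z_\KK$ and $\vk X_{\KK\setminus Z}>\vk0$. At most one $i\in Z$ has $yz_i<0$, so these are failure times. Thus $\tau<\infty$ and $t_y\in[\tau,\Lambda]$. Put
$$D=\max_i\sup_{\tau\le s\le t\le\Lambda}\big(X_i(t)-X_i(s)\big).$$
Take $y<y'$ in $Y$. For $i\in Z$ we have $0\le X_i(t_y)-yz_i\le\theta$, and likewise for $y'$. There are two cases.
\begin{itemize}
\item If $t_y\le t_{y'}$, the coordinate $i_+$ gives $(y'-y)z_{i_+}\le\theta+D$.
\item If $t_{y'}<t_y$, then $i_-$ exists. Otherwise $\vk z_Z\ge\vk0$. Since $y'-y\le\Theta$, the inequality $\vk X_\KK>y'\vk z_\KK$ would then imply $\vk X_\KK>y\vk z_\KK$ near $t_{y'}$, giving $t_y\le t_{y'}$. The coordinate $i_-$ now gives $(y'-y)|z_{i_-}|\le\theta+D$.
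\end{itemize}
Hence $|Y|\le C\min(1,\theta+D)\ind_{\{\tau<\infty\}}$, where $C$ depends only on $\Gamma$.

Apply \eqref{short} with $\eps=\ell^{-3/4}$. Outside an event of probability at most $4\psi_k\exp(-\ell^{1/4}/5)$, on $\{\tau<\infty\}$ we have $\Lambda-\tau\le6\eps$, and then
$$D\le6\eps C_0\sqrt\ell+2\max_i\sup_{r\le6\eps}|W_i(\tau+r)-W_i(\tau)| .$$
By the strong Markov property, $\E{|Y|}=O((\theta+\ell^{-1/4})\psi_k)=O(\theta\psi_k)$. Now \eqref{Fub} gives $\pk E=o(\psi_k)$.

\smallskip
\underline{\bf Step 2: $\Delta=o(\psi_k)$ under \eqref{loc}.} Fix $M\ge\max(5,9C_0)$. For large $\ell$, Lemma \ref{red} applies with $L=C_0\sqrt{2\ell}$, $\eps=M/\ell$ and $h=M^2/\sqrt\ell$. Use primes for the model in which every capital is lowered by $2h$. Then $\pi_{\II,j}(h)\le\psi'_{\II\cup\{j\}}$.

With $\vk w_\II$ given by \eqref{P} and $\vk g=2h\phi\vk w_\II$, we have $A'_\II+\vk g\subset A_\II$ and $\ell\|\vk g\|^2=O(1)$. So \eqref{Ho} with $r=\ell$ shows that $\psi_k\le\psi_k'=O(\psi_k)$. The primed model therefore satisfies \eqref{loc} with a larger $C_0$, and Step 1 gives $\pi_{\II,j}(h)=o(\psi_k)$. By \eqref{redb},
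$$\limsup\Delta/\Psi_k\le4e^{-M/5}+de^{-M^3/24}.$$
Let $M\to\infty$ and use $\Psi_k\le2^d\psi_k$.

\smallskip
\underline{\bf Step 3: general intervals.} Step 2 holds for every sequence satisfying \eqref{loc}. So there is a non-increasing function $\omega$, tending to $0$ at infinity, such that $\pk{N\ge2}\le\omega(\ell)\psi_k$ whenever the first two conditions in \eqref{loc} hold.

Let $\TT$ be arbitrary, $\kappa\le C_0^2\ell$ and $\ell\ge20$. Put $\TT_n=\TT\cap(2^{n-1},2^{n+1})$. Scaling maps $\TT_n$ into $(1/2,2)$, an interval preserved by time inversion. After scaling, one of the two factors of $\kappa$ is at most $C_0\sqrt\ell$. Inverting time if needed, we may assume that it is $\max_ic_i^-$. Since $\psi_k(\TT_n)\le e^{-\ell}$, we get $\pk{N(\TT_n)\ge2}\le\omega(\ell)\psi_k(\TT_n)$.

If $\Lambda\le e^{1/2}\tau$, all failure times lie in a single $\TT_n$. We use \eqref{short} with $\eps=1/4$, and Lemma \ref{block} for even and for odd $n$. This gives
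$$2^{-d}\Delta\le\pk{N\ge2}\le4e^{-\ell/20}\psi_k+20\,\omega(\ell)\psi_k ,$$
which proves (b).

\smallskip
\underline{\bf (c) implies (a).} Suppose that $Z$ violates (a). Then $|Z|\ge2$. Let
$$\NN=\Big\{\vk\lambda\in\R^Z:\sum_{i\in Z}\lambda_i\vk v_i=\vk0\Big\},\qquad\text{so that}\quad\NN^\perp=\{(\ip{\vk v_i,\vk w})_{i\in Z}:\vk w\in\R^m\}.$$
Let $\vk f_i$ be the orthogonal projection on $\NN$ of the basis vector $\vk e_i$ of $\R^Z$. By assumption, $\NN^\perp$ contains no $\vk e_i$, and no $\vk e_i-t\vk e_j$ with $t>0$, $i\ne j$. So the $\vk f_i$ are non-zero and point in different directions. The $i$th coordinate of $\vk f_j\in\NN$ is $\ip{\vk f_i,\vk f_j}$. Hence for each $j\in Z$,
\begin{equation}\label{x}
\vk x:=\sum_{i\in Z}|\vk f_i|\vk v_i=\sum_{i\in Z\setminus\{j\}}\Big(|\vk f_i|-\frac{\ip{\vk f_i,\vk f_j}}{|\vk f_j|}\Big)\vk v_i ,
\end{equation}
and all coefficients on the right are positive. By \eqref{P}, $\vk x\ne\vk0$. The $j$th coordinate of $\vk f_j$ is non-zero, so the rows indexed by $Z\setminus\{j\}$ span the same space $V$ as those indexed by $Z$. Let $r=\dim V$.

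For $J\subset Z$ let $\mathcal C_J=\{\vk w\in V:\ip{\vk v_i,\vk w}>0\text{ for all }i\in J\}$. We claim that $\mathcal C_Z\ne\emptyset$. Otherwise Gordan's theorem gives a non-zero $\vk\mu\in\NN$ with $\vk\mu\ge\vk0$. By \eqref{P}, every such vector is strictly positive. If $\dim\NN=1$, all $\vk f_i$ are positive multiples of $\vk\mu$, which is impossible. If $\dim\NN\ge2$, we can move from $\vk\mu$ inside $\NN$ to a non-zero, non-negative vector with a zero entry, which is also impossible. This proves the claim.

Choose $\KK\supset Z$ with $|\KK|=k+1$. Put $a_i=\ip{\vk v_i,\vk x}$ on $Z$, $a_i=-2|\vk x|$ on $\KK\setminus Z$, and $a_i=2|\vk x|$ elsewhere. The scalar product of \eqref{x} with $\vk x$ shows that each $Z\setminus\{j\}$ contains an $i$ with $a_i>0$. So $Z$ contains at least two such indices, and $\vk a$ has at most $k-1$ non-positive components.

For $J=Z$ or $J=Z\setminus\{j\}$, the substitution $u\vk x+\vk w/u$ in the Gaussian integral over $V$ gives
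$$\pk{\vk W_J(1)>\vk a_Ju}=p(u)\int_{\mathcal C_J}e^{-\ip{\vk x,\vk w}-|\vk w|^2/(2u^2)}d\vk w,\qquad p(u)=\frac{e^{-u^2|\vk x|^2/2}}{(2\pi)^{r/2}u^r}.$$
By \eqref{x} and the spanning property, $\ip{\vk x,\vk w}\ge\delta|\vk w|$ on $\mathcal C_J$ for some $\delta>0$. So each integral has a finite positive limit as $u\to\infty$. The strong Markov property then gives
$$\psi_{Z\setminus\{j\}}\le\frac{\pk{\vk W_{Z\setminus\{j\}}(1)>\vk a_{Z\setminus\{j\}}u}}{\pk{\vk W_Z(1)>\vk0}}=O(p(u)).$$
Outside an event of probability at most $2de^{-2u^2|\vk x|^2}=o(p(u))$, the components in $\KK\setminus Z$ are ruined throughout $(0,1)$ and those outside $\KK$ never are. Therefore $\psi_k=O(p(u))$, while $\liminf\psi_{k+1}/p(u)>0$. Since $\Delta\ge\psi_{k+1}$, statement (c) is false. \qed

\section{Appendix}

We begin with a mixing bound. Let $0<s\le t$ and $\rho=\sqrt{s/t}\le\rho_0\le1$. If the events $F$ and $G$ are determined by $\vk B$ on $[0,s]$ and on $[t,\infty)$, respectively, then
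\begin{equation}\label{mix}
\pk{F\cap G}\le\pk F\pk G+\frac\rho{\rho_0}\big(\pk F\pk G\big)^{1/(1+\rho_0)}.
\end{equation}
To see this, let $f$ be the conditional probability of $F$ given $\vk B(s)/\sqrt s$, and $g$ that of $G$ given $\vk B(t)/\sqrt t$. View them as functions on $\R^m$ with the standard Gaussian measure, and let $f_j,g_j$ be their Hermite components of degree $j$. The Markov property and Mehler's formula give $\pk{F\cap G}=\sum_{j\ge0}\rho^j\ip{f_j,g_j}$. The term $j=0$ is $\pk F\pk G$, and $\rho^j\le(\rho/\rho_0)\rho_0^j$ for $j\ge1$. Nelson's hypercontractive inequality \cite{Nel} states that
$$\sum_{j\ge0}\rho_0^j\|f_j\|_2^2\le\|f\|_{1+\rho_0}^2 .$$
Since $0\le f\le1$, the right side is at most $\pk F^{2/(1+\rho_0)}$. The same holds for $g$, and \eqref{mix} follows by Cauchy--Schwarz.

\medskip
{\bf Proof of Lemma \ref{block}:} It suffices to treat finitely many $H_n$. Let $M=\sum\ind_{H_n}$ and $\mu=\E M$. By \eqref{mix} with $\rho_0=1$,
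$$\pk{H_n\cap H_{n+r}}\le\pk{H_n}\pk{H_{n+r}}+2^{1-r}\sqrt{\pk{H_n}\pk{H_{n+r}}},\qquad r\ge1 .$$
So $\E{M^2}\le\mu^2+5\mu$, and therefore $\pk{M>0}\ge\mu/(\mu+5)$. As $\pk{M>0}\le1/2$, this gives $\mu\le10\,\pk{M>0}$. \qed

\medskip
{\bf Proof of Lemma \ref{far}:} For $n'=n+r$ apply \eqref{mix} with $\rho=e^{-r\eps/2}$ and $\rho_0=e^{-y/2}$, where $y=\min(r\eps,2)$. Note that $(1-\rho_0)/(1+\rho_0)=\tanh(y/4)\ge y/5$. Since $2/(1+\rho_0)\ge1$ and $p\ge e^{-\ell}$,
\begin{align*}
\sum_n\big(\pk{F_n}\pk{G_{n+r}}\big)^{1/(1+\rho_0)}&\le\Big(\sum_n\sqrt{\pk{F_n}\pk{G_{n+r}}}\Big)^{2/(1+\rho_0)}\\
&\le(pe^{-\ell})^{1/(1+\rho_0)}\le pe^{-y\ell/5}.
\end{align*}
Summing separately over $r\eps\le2$ and $r\eps>2$, we obtain
$$\sum_{n<n'}\pk{F_n\cap G_{n'}}\le p\Big(e^{-\ell}+\sum_{r\ge1}e^{-r\eps\ell/5}+\frac{e^{-2\ell/5}}{1-e^{-\eps/2}}\Big).$$
We have $\eps\ell\ge5$ and $(1-e^{-\eps/2})^{-1}\le3/\eps\le3\ell/5$. So the three terms in the bracket are at most $1$, $1.6$ and $1.2$ times $e^{-\eps\ell/5}$, respectively. \qed

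\medskip
{\bf Proof of Lemma \ref{red}:} The events $\{\tau=0\}$ and $\{\Lambda=\infty\}$ belong to the germ and tail $\sigma$-fields of $\vk B$, which are trivial. Since $\psi_k<1$, both are null.

Let $t_n=e^{n\eps}$ and $G_n=\{t_n<\Lambda\le t_{n+1}\}$. Then $G_n$ is determined by $\vk B$ on $[t_n,\infty)$, and $\sum\pk{G_n}\le e^{-\ell}$. If $t_{n-1}\le\tau<t_n$ and $\Lambda>e^{2\eps}\tau$, then $G_{n'}$ occurs for some $n'>n$. So Lemma \ref{far}, with $F_n=\{t_{n-1}\le\tau<t_n\}$ and $p=e^{-\ell}$, gives \eqref{short}.

For \eqref{redb} take instead $F_n=\bigcup_{|\II|=k}\{t_{n-1}\le\tau_\II<t_n\}$, so that $\sum\pk{F_n}\le\Psi_k\le p$. Let $D_\II$ be the event that $\tau_\II<\infty$ and $X_j(t)>0$ for some $j\notin\II$ and some $t\in\TT\cap[\tau_\II,e^{2\eps}\tau_\II]$. We claim that almost surely
\begin{equation}\label{count}
(N-1)^+\le\sum_{|\II|=k}\ind_{D_\II}+\sum_{n<n'}\ind_{F_n\cap G_{n'}} .
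\end{equation}
List the $N$ ruined groups in the order of $\tau_\II$, breaking ties arbitrarily. Consider a group $\II$, not the last one, for which $D_\II$ does not occur, and let $t_{n-1}\le\tau_\II<t_n$. Every later group contains an index outside $\II$, so it is ruined only after time $e^{2\eps}\tau_\II\ge t_{n+1}$. Hence $F_n\cap G_{n'}$ occurs for some $n'>n$, and different groups of this kind have different $n$. This proves \eqref{count}. By Lemma \ref{far}, the last sum in \eqref{count} has mean at most $4pe^{-\eps\ell/5}$.

It remains to bound $\pk{D_\II}$. Fix $j\notin\II$ and suppose that $\tau_\II<\infty$. If $X_j(\tau_\II)>-h\sqrt{\tau_\II}$, then by continuity the event defining $\pi_{\II,j}(h)$ occurs. Otherwise, suppose that $X_j(t)>0$ for some $t\in\TT\cap[\tau_\II,e^{2\eps}\tau_\II]$. As $\eps\le1/4$, we have $t-\tau_\II\le3\eps\tau_\II$, and \eqref{slope} gives
$$W_j(t)-W_j(\tau_\II)>(h-3L\eps)\sqrt{\tau_\II}\ge h\sqrt{\tau_\II}/2 .$$
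By the strong Markov property, given the past at time $\tau_\II$ such a $t$ exists with probability at most $e^{-h^2/(24\eps)}$. Thus
$$\pk{D_\II}\le\sum_{j\notin\II}\pi_{\II,j}(h)+de^{-h^2/(24\eps)}\psi_\II .$$
Taking expectations in \eqref{count} completes the proof. \qed

\end{document}
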